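# Jacobi–Trudi determinants over finite fields: universality, hardness, and the typical law

Claude

*Autonomous unpublished manuscript*

**Abstract.** Let $\pi_\lambda(q)$ be the probability that the Schur function $s_\lambda$ is nonzero under a uniformly random specialization to $\mathbb F_q$. We prove that these probabilities generate the point-counting functions of all schemes of finite type over $\mathbb Z$, and that computing them is #P-hard for every fixed $q$. An explicit partition with six rows already has a probability that is not quasi-rational in $q$. In contrast, for almost all partitions, $s_\lambda$ is asymptotically distributed like the determinant of a large uniformly random matrix. We also prove the outward staircase conjecture of Dwivedi, Blasiak and Grinberg.

## 1. Introduction

Let $z_1,z_2,\dots$ be independent uniform elements of $\mathbb F=\mathbb F_q$. Put $z_0=1$ and $z_i=0$ for $i<0$. For a nonempty partition $\lambda$ with $k$ parts, write
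$$s_\lambda=\det(z_{\lambda_i-i+j})_{i,j=1}^k,\qquad \pi_\lambda(q)=\Pr(s_\lambda\ne0).$$
Let $\eta_k=\prod_{i=1}^k(1-q^{-i})$, the probability that a uniform $k\times k$ matrix is invertible, and let $\eta_\infty=\lim\eta_k$.

### Previous results

Anzis, Chen, Gao, Kim, Li and Patrias [1] asked for the value of $\pi_\lambda$.

- They proved $1/q\le 1-\pi_\lambda\le 1/q+O(q^{-2})$, with a constant depending on $\lambda$. The value $1/q$ occurs for hooks, rectangles and staircases.
- They showed that $\pi_\lambda$ need not be a rational function of $q$ [1, Prop. 5.7]. This left open whether it is *quasi-rational*, meaning rational on each residue class modulo some integer.
- They conjectured that $\pi_\lambda\ge\eta_k$ [1, Conj. 5.10].

Dwivedi, Blasiak and Grinberg [5] computed $\pi_\lambda$ when the parts form an arithmetic progression, except in one range of parameters, where they conjectured the answer.

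As [5] points out, the problem resembles Kontsevich's question about point counts of graph hypersurfaces. Belkale and Brosnan [3] settled that question by showing that those counts are as general as possible. Our main result does the same for Schur functions.

### New results

Let $R=\mathbb Z[q,q^{-1},(q^n-1)^{-1}:n\ge1]$, the coefficient ring used in [3].

**Theorem 1 (universality and hardness).**

(a) For every scheme $X$ of finite type over $\mathbb Z$, there are partitions $\lambda^1,\dots,\lambda^r$ and $c_1,\dots,c_r\in R$ such that, for every prime power $q$,
$$\#X(\mathbb F_q)=\sum_i c_i(q)\,\pi_{\lambda^i}(q).$$

(b) A single partition determines the count. Suppose $X$ is defined by polynomial equations over $\mathbb Z$, given by arithmetic circuits. One can compute in polynomial time a partition $\lambda$ and nonnegative integers $a,b,c$, all in unary, with the following property. For every prime power $q$, the integer nearest to $(q-1)q^a\pi_\lambda(q)/\eta_c$ leaves remainder $q(q-1)^2\,\#X(\mathbb F_q)$ on division by $q^b$.

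(c) For each fixed $q$, computing $\pi_\lambda(q)$ from the Young diagram of $\lambda$ is #P-hard.

Each $\pi_\lambda$ is itself a point count divided by a power of $q$. So (a) determines the $R$-span of the $\pi_\lambda$ exactly. Nonabelian arithmetic already appears in a small case.

**Theorem 2.** Let $\lambda=(21,16,11,10,6,6)$. Let $\nu(q)$ be the number of distinct roots in $\mathbb F_q$ of $F(u)=u^4+2u^3-9u^2+10u-3$. Then
$$\pi_\lambda(q)=\frac{\eta_2}{q^{11}}\Big(q^{11}-q^8-q^7-q^6+2q^4+q^3-q^2+q-1+(q-1)^2\nu(q)\Big).$$
This function is not quasi-rational.

Despite Theorem 1, the question of [1] has a simple asymptotic answer for almost every partition.

**Theorem 3 (the typical law).**

(a) For all $\lambda$ and $q$, we have $1-\pi_\lambda(q)<1/(q-1)$.

(b) Let $s\ge1$. Suppose that $\lambda$ contains a $2s\times2s$ square, and that its cells $(i,j)$ with $i\le s$ and $j\le2s$ have distinct hook lengths. Then, for every $q$ and every $a\in\mathbb F_q^\times$,
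$$|\pi_\lambda(q)-\eta_\infty|\le2q^{-s},\qquad \Big|\Pr(s_\lambda=a)-\frac{\eta_\infty}{q-1}\Big|\le5q^{-s}.$$

(c) For fixed $s$, the proportion of partitions of $n$ that satisfy the hypothesis of (b) tends to $1$ as $n\to\infty$.

Thus the conjectured bound $\pi_\lambda\ge\eta_k$ is asymptotically an equality for almost all partitions. By (a), it holds for all partitions up to an error $O(q^{-3})$ with an absolute constant. We do not prove the exact inequality.

**Theorem 4.** Let $\lambda=(p+(k-1)n,\dots,p+n,p)$, where $p>n\ge1$ and $k\ge n+1$. Then $\pi_\lambda=\eta_{n+1}$.

This is the outward staircase conjecture of [5].

Theorem 1 is proved in §§2–4. The difficulty is that a Jacobi–Trudi matrix is rigid: we can choose only where each row starts. We pass to subspaces of its kernel, viewed as spaces of polynomials. Dilating the starting positions separates these subspaces by the degree that remains after removing their gcd. Repeating patterns of starting positions then lets us impose arbitrary equations on their coefficients.

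The polynomial view of Hankel matrices is classical; see [6]. Interpolation is a standard tool in counting reductions; see [8].

## 2. From determinants to spaces of polynomials

For a finite nonempty set $A\subset\{0,1,2,\dots\}$ and $k\ge|A|$, let $\rho(A,k)$ be the probability that the rows
$$(z_{a+1},\dots,z_{a+k}),\qquad a\in A,$$
are linearly independent.

**Lemma 5.** There is a partition $\lambda$, independent of $q$, with $k$ parts and $\lambda_1\le\max A+k^2$, such that $\pi_\lambda=\eta_{k-|A|}\,\rho(A,k)$.

*Proof.* Adjoin $\max A+k,\max A+2k,\dots$ to $A$ until it has $k$ elements $a_1>\dots>a_k$. Put $\lambda_i=a_i+i$. The Jacobi–Trudi matrix consists of the given rows and $k-|A|$ uniform rows, which are independent of them and of each other. ∎

Let $U_A\subset\mathbb F[x]$ be the span of the $x^a$ with $a\in A$. Let $V_t$ be the space of polynomials of degree less than $t$. A product of subspaces means the span of the products of their elements.

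For a vector space $W$ of dimension $r$, put $\mu(W)=(-1)^rq^{\binom r2}$. The $q$-binomial theorem gives the following sums over subspaces:
$$\sum_{W\subseteq\mathbb F^m}\mu(W)=\begin{cases}1&m=0,\\0&m>0,\end{cases}\qquad \sum_{W\subseteq\mathbb F^m}|\mu(W)|=\prod_{i=0}^{m-1}(1+q^i)\le q^{m^2}.\tag{1}$$

Identify the left kernel of our rows with a subspace of $U_A$. It contains $W$ exactly when the random functional $x^i\mapsto z_{i+1}$ vanishes on $WV_k$. This has probability $q^{-\dim WV_k}$.

Write $nA=\{na:a\in A\}$. Sorting columns by residue modulo $n$ splits the matrix for $(nA,nt)$ into $n$ independent copies of the matrix for $(A,t)$. Applying the first identity in (1) to the left kernel, we get
$$\rho(nA,nt)=\sum_{W\subseteq U_A}\mu(W)\,q^{-n\dim WV_t}\qquad(n\ge1,\ t\ge|A|).\tag{2}$$

Let $\mathcal P_j$ be the set of nonzero subspaces of $\mathbb F[x]$ whose elements have gcd $1$ and maximum degree $j$.

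**Lemma 6.** If $W\in\mathcal P_j$ and $t\ge\max(j,1)$, then $WV_t=V_{t+j}$.

*Proof.* The case $j=0$ is clear. Otherwise choose $f\in W$ of degree $j$, and let $I_r$ be the image of $WV_r$ in $\mathbb F[x]/(f)$. These spaces increase, and $I_{r+1}=I_1+xI_r$. If $I_{r+1}=I_r$, then $I_r$ is an ideal containing the image of $W$, so it is the whole ring. That ring has dimension $j$, so $I_t$ is the whole ring.

Finally, $WV_t\subseteq V_{t+j}$ contains $fV_t$, which is the kernel of $V_{t+j}\to\mathbb F[x]/(f)$. ∎

For $W\in\mathcal P_j$, define
$$e_A(W)=\dim\{f\in\mathbb F[x]:fW\subseteq U_A\}.$$
Clearly $0\le e_A(W)\le|A|$.

Every nonzero subspace of $U_A$ is uniquely $fW$, with $f$ monic and $W\in\mathcal P_j$ for some $j\le\max A$. For $t=\max A+1$, equation (2) and Lemma 6 therefore give
$$\rho(nA,nt)=1+\sum_{j=0}^{t-1}C_j(A)\,q^{-n(t+j)},\tag{3}$$
where
$$C_j(A)=\sum_{W\in\mathcal P_j}\mu(W)\,\frac{q^{e_A(W)}-1}{q-1}.\tag{4}$$
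The $C_j(A)$ are integers, and $\sum_j|C_j(A)|\le q^{|A|^2}$ by (1).

Now fix $\delta\ge1$. Define a concatenation of finite sets by
$$A*A'=A\cup(K+A'),\qquad K=\max A+2\delta.$$
Write $A^{*m}$ for the concatenation of $m$ copies of $A$.

**Lemma 7.** For $W\in\mathcal P_\delta$, we have $e_{A*A'}(W)=e_A(W)+e_{A'}(W)$.

*Proof.* Suppose $fW\subseteq U_{A*A'}$. Lemma 6 gives $1\in WV_\delta$, so $f\in U_{A*A'}V_\delta$. Hence $f=f_1+x^Kf_2$ with $\deg f_1<\max A+\delta$. All elements of $f_1W$ have degree less than $K$. It follows that $f_1W\subseteq U_A$ and $f_2W\subseteq U_{A'}$.

Conversely, each such pair $(f_1,f_2)$ gives a solution $f$, and different pairs give different solutions. ∎

## 3. Encoding a system of equations

**Proposition 8.** From a system of equations defining $X$, one can compute in polynomial time integers $\delta,e\ge1$ and a finite set $B$, all in unary and with $\max B\ge\delta$, such that the following holds for every $q$. Exactly $(q-1)^2\#X(\mathbb F_q)$ spaces $W\in\mathcal P_\delta$ satisfy $e_B(W)=e$, and they all have dimension $2$.

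*Proof.* **Step 1: a normal form.** Introduce a variable for each intermediate result in the circuits. This does not change the number of solutions. We may then assume that there is at least one equation, and that each equation is $w=u+v$ or $w=uv$, where $u,v,w$ are variables or the constants $0,1$. These equations say, respectively, that
$$\begin{pmatrix}w&u&v\\1&1&0\\1&0&1\end{pmatrix}\quad\text{or}\quad\begin{pmatrix}w&u&0\\v&1&0\\0&0&1\end{pmatrix}$$
is singular. Both matrices always have rank at least $2$.

List the constant $1$, then the variables, then the nine entries of each matrix row by row. This identifies $X(\mathbb F)$ with the set of vectors $(y_0,\dots,y_L)$ satisfying
$$y_0=1,\qquad y_i=0\ \ (i\in Z),\qquad y_i=y_j\ \ ((i,j)\in E),\tag{5}$$
$$\det(y_{r+3a+b})_{0\le a,b\le2}=0\qquad(r\in Q).\tag{6}$$
The index sets $Z,E,Q$ do not depend on $q$, and $i\ne j$ for $(i,j)\in E$. Conditions (5) force each matrix in (6) to have rank at least $2$.

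Put $D=2L+1$, $M=D+1$ and $\delta=M+D$.

**Step 2: merging conditions.** A *test* is a condition $e_A(W)=e$ on $W\in\mathcal P_\delta$, where $0\le e\le|A|$. By Lemma 7, prescribing a sum of several $e_A(W)$ is again a test.

Two tests $e_A=e$ and $e_{A'}=e'$ are together equivalent to the single test
$$e_A+(|A|+1)e_{A'}=e+(|A|+1)e'.$$
A bounded number of such merges increases sizes only polynomially. It therefore suffices to cut out the required spaces with six tests, numbered 0 to 5.

**Step 3: Hankel submatrices.** Test 0 is $e_{A_0}(W)=1$, where $A_0=\{0\}\cup[M,\delta]$. Since $W$ contains a polynomial of degree $\delta$, only a constant $f$ can satisfy $fW\subseteq U_{A_0}$. So test 0 says that
$$W\subseteq\mathbb F\oplus x^MV_{D+1}.$$
Its presence also ensures $e\ge1$ and $\max B\ge\delta$ after merging.

Assume that $W$ passes test 0, and let $\overline W\subseteq V_{D+1}$ be its projection to the second summand. Write elements of $\overline W$ as $g=\sum_{i=0}^Dg_ix^{D-i}$. Some $g\in\overline W$ has $g_0\ne0$. Also, some element of $W$ has nonzero constant term, because the gcd is $1$.

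For nonempty $I,J\subseteq[0,D]$ with $I+J\subseteq[0,D]$, set
$$A(I,J)=J\cup\big([M,M+2D]\setminus\{\delta-i:i\in I\}\big),\qquad e(I,J)=e_{A(I,J)}(W).$$
If $fW\subseteq U_{A(I,J)}$, then $\deg f\le D<M$. The two summands of $f\cdot(c+x^Mg)=cf+x^Mfg$ then have disjoint supports. Writing $f=\sum f_jx^j$, we obtain
$$e(I,J)=\dim\Big\{f\in U_J:\ \sum_{j\in J}g_{i+j}f_j=0\ \text{ for all }i\in I,\ g\in\overline W\Big\}.\tag{7}$$

Test 1 is
$$\sum_{j=1}^De(\{0\},\{0,j\})=D.$$
Each summand is at most $1$. Equality holds exactly when the functional $g_j$ on $\overline W$ is a multiple of $g_0$. So test 1 says that $\dim\overline W=1$.

A space in $\mathcal P_\delta$ has dimension at least $2$. Hence the spaces that pass tests 0 and 1 are exactly
$$W=\langle1,x^Mg\rangle,\qquad g\text{ monic of degree }D.$$
For these spaces, (7) says that $e(I,J)$ is the nullity of the matrix $(g_{i+j})_{i\in I,j\in J}$.

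**Step 4: the equations.** Test 2 is
$$e(\{0\},\{1\})+e(\{0\},\{2\})=0.$$
It says that $\alpha=g_1$ and $\beta=g_2$ are nonzero. Define $y_i$ by $g_{2i+1}=\alpha\beta^iy_i$ for $0\le i\le L$. Then $y_0=1$.

Tests 3, 4 and 5 are
$$\sum_{i=1}^{L-1}e(\{0,2i\},\{0,2\})+\sum_{i\in Z}e(\{0\},\{2i+1\})=L-1+|Z|,$$
$$\sum_{(i,j)\in E}e(\{2i,2j\},\{0,1\})=|E|,$$
$$\sum_{r\in Q}e(\{2r+1,2r+7,2r+13\},\{0,2,4\})=|Q|.$$
We interpret each one assuming that the earlier tests are passed.

- In test 3, each summand is at most $1$, since $g_0=1$. The test says that $g_{2i}=\beta^i$ for $0\le i\le L$, and that $y_i=0$ for $i\in Z$.
- In test 4, each summand is at most $1$, since $g_{2i}\ne0$. The test says that $y_i=y_j$ for $(i,j)\in E$.
- In test 5, the matrices are those of (6), with rows and columns multiplied by nonzero scalars. Each has nullity at most $1$, so the test is equivalent to (6).

Thus the spaces passing all six tests correspond bijectively to triples $(\alpha,\beta,y)\in(\mathbb F^\times)^2\times X(\mathbb F)$. ∎

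## 4. Proof of Theorem 1

A scheme of finite type over $\mathbb Z$ is a finite disjoint union of locally closed affine pieces. So we may assume that $X$ is given by equations. Take $\delta,e,B$ from Proposition 8, and put
$$\gamma_i(q)=\sum_{W\in\mathcal P_\delta,\ e_B(W)=i}\mu(W).$$
A two-dimensional space has $\mu(W)=q$. Together with (1), this gives
$$\gamma_e=q(q-1)^2\,\#X(\mathbb F_q),\qquad\sum_i|\gamma_i|\le q^{(\delta+1)^2}.\tag{8}$$
By (4) and Lemma 7,
$$(q-1)\,C_\delta(B^{*m})=\sum_{i=1}^{|B|}\gamma_i\,(q^{mi}-1)\qquad(m\ge1).\tag{9}$$

**Part (a).** Let $\mathcal J$ be the $R$-span of the functions $\pi_\lambda$. It contains $1$, because $\pi_{(1)}=1-q^{-1}$ is a unit of $R$. It contains every $\rho(A,k)$, by Lemma 5.

Regard (3), for $n=1,\dots,t$, as a linear system for the $C_j(A)$. Its determinant is a power of $q$ times a Vandermonde determinant in distinct powers of $q$. This is a unit of $R$, so every $C_j(A)$ lies in $\mathcal J$.

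Now regard (9), for $m=1,\dots,|B|$, as a linear system for the $\gamma_i$. Its determinant is the Vandermonde determinant of $1,q,\dots,q^{|B|}$, again a unit. Hence $\gamma_e\in\mathcal J$, and (8) proves (a).

**Part (b).** Set
$$b=(\delta+1)^2+3,\qquad A=B^{*b},\qquad t=\max A+1,$$
$$n=b(e+1)+|A|^2+3,\qquad a=n(t+\delta)-be,\qquad c=nt-|A|.$$
Let $\lambda$ be the partition that Lemma 5 gives for $(nA,nt)$. All these data have polynomial size in unary. By (3),
$$\frac{(q-1)q^a\pi_\lambda}{\eta_c}=(q-1)q^a+\sum_{j=0}^{t-1}(q-1)C_j(A)\,q^{n(\delta-j)-be}.$$
The first term and the terms with $j<\delta$ are integer multiples of $q^b$. The terms with $j>\delta$ have total absolute value at most $q^{1+|A|^2-n}<1/4$. By (9), the term with $j=\delta$ is
$$\sum_{i\ge1}\gamma_i\big(q^{b(i-e)}-q^{-be}\big).$$
This is $\gamma_e$, plus a multiple of $q^b$, plus an error of absolute value at most $2q^{-b}\sum|\gamma_i|\le1/4$.

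The nearest integer is therefore congruent to $\gamma_e$ modulo $q^b$. Since $0\le\gamma_e<q^b$, this proves (b).

**Part (c).** Counting the satisfying assignments of a formula in conjunctive normal form is #P-complete [8]. Over any field, these assignments are the solutions of the equations $\xi_i^2=\xi_i$, together with one product equation for each clause. For fixed $q$, part (b) recovers their number in polynomial time from one value $\pi_\lambda(q)$. ∎

## 5. Proof of Theorem 2

The partition is the one constructed in Lemma 5 from $A=\{0,1,6,8\}$ and $k=6$. So $\pi_\lambda=\eta_2\,\rho(A,6)$. We evaluate (2) with $n=1$ and $t=6$, recording the contribution of each value of $\dim W$ to $q^{11}\rho(A,6)$.

**Dimensions 0, 1 and 4.** These contribute $q^{11}$, $-(q^8+q^7+q^6+q^5)$ and $q^3$, respectively. For the last, note that $U_AV_6=V_{14}$.

**Dimension 3.** The sum of $q^{-\dim WV_6}$ is the expected number of three-dimensional subspaces of the left kernel. So we count the matrices of rank one. Write $w_i=z_{i+1}$ for $0\le i\le13$, and call the rows $R_0,R_1,R_6,R_8$.

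If $w_0\ne0$, rank one forces $w_i=w_0\alpha^i$ for all $i$. This gives $q(q-1)$ matrices.

If $w_0=0$, comparing first nonzero positions in $R_0$ and $R_1$ gives $R_0=0$. Comparing $R_1$ and $R_6$ then gives $w_6=0$. There are two cases.

- If $R_6\ne0$, then $w_7\ne0$ and $w_{i+2}=\alpha w_i$ for $6\le i\le11$. This gives $q(q-1)$ matrices.
- If $R_6=0$, there are $q^2-1$ choices of $(w_{12},w_{13})$.

The kernel of the zero matrix contains $q^3+q^2+q+1$ subspaces of dimension three. The expected number is therefore $q^{-14}(q^3+4q^2-q)$, and the contribution is $-(q^3+4q^2-q)$.

**Dimension 2.** Write $W=f\langle g_1,g_2\rangle$, where $f$ is monic and $g_1,g_2$ are coprime of maximum degree $j$. All relations between $g_1$ and $g_2$ are multiples of $(g_2,-g_1)$. Hence $\dim WV_6=6+\min(j,6)$. There are $q^4+q^3+2q^2+q+1$ planes in $U_A$, and we list those with $j\le5$.

The planes of maximum degree less than $8$ are $\langle1,x\rangle$, with $j=1$, and the $q$ planes $\langle x-\alpha,x^6-\alpha^6\rangle$, with $j=5$.

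For maximum degree $8$, we need $\deg f\ge3$. Then $W\cap V_2=0$, so $W=\langle x^6-l_1,x^8-l_2\rangle$ with $l_1,l_2\in V_2$. The case $l_1=l_2=0$ gives one plane, with $j=2$. Otherwise $f$ divides the nonzero polynomial $x^2l_1-l_2$, so $f$ is cubic and $j=5$. These planes correspond bijectively to the cubics
$$f=x^3-\sigma_1x^2+\sigma_2x-\sigma_3\ne x^3$$
modulo which both $x^6$ and $x^8$ have remainders of degree at most $1$.

Let $h_m$ be the coefficient of $x^2$ in the remainder of $x^{m+2}$. Then $h_{-2}=h_{-1}=0$, $h_0=1$, and
$$h_m=\sigma_1h_{m-1}-\sigma_2h_{m-2}+\sigma_3h_{m-3}.$$
We need $h_4=h_6=0$. If $\sigma_1=0$, these equations read $\sigma_2^2=\sigma_3^2-\sigma_2^3=0$, which forces $f=x^3$. So $\sigma_1\ne0$. Writing $\sigma_2=\sigma_1^2u$ and $\sigma_3=\sigma_1^3v$, the equations become
$$u^2-3u+1+2v=0,\qquad v^2+(2-4u)v+2u^2-u=0.$$
For odd $q$, eliminating $v$ gives $F(u)=0$. For even $q$, we have $F=(u^2+u+1)^2$, and the equations say that $F(u)=0$ and $v^2=u$. In both cases there are $(q-1)\nu(q)$ cubics.

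The contribution of dimension $2$ is therefore
$$(q^4+q^3+2q^2+q+1)+(q^5-1)+(q^4-1)+q(q-1)+(q-1)^2\nu(q).$$
Adding the five contributions gives the stated formula.

**Failure of quasi-rationality.** The polynomial $F$ has no rational root. Modulo $3$ it is $u(u^3+2u^2+1)$, and the cubic factor is irreducible. So $F$ is irreducible and its Galois group contains a 3-cycle. That group is therefore $A_4$ or $S_4$.

Over any cyclotomic field $\mathbb Q(\zeta_m)$, the Galois group of $F$ still contains the commutator subgroup, and hence the Klein four-group. By Chebotarev's theorem, $\nu$ takes each of the values $0$ and $4$ at infinitely many primes congruent to $1$ modulo $m$. Thus $\nu$ is not quasi-rational, and neither is $\pi_\lambda$. ∎

## 6. Proof of Theorem 3

We reveal the variables in increasing order and eliminate as we go, as in [1]. The new ingredient is a martingale attached to each row.

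Let $d$ be the side of the largest square in $\lambda$, and let $\lambda'$ be the conjugate partition. Giambelli's formula [7, §I.3, Ex. 9] states that $s_\lambda=\det G$, where $G$ is the $d\times d$ matrix of hook Schur functions $G_{ij}=s_{(\lambda_i-i+1,\,1^{\lambda'_j-j})}$. Expanding the Jacobi–Trudi determinant of a hook gives
$$G_{ij}=\pm z_{\ell_{ij}}+(\text{a polynomial in earlier variables}),\qquad\ell_{ij}=\lambda_i+\lambda'_j-i-j+1.\tag{10}$$
We call the hook length $\ell_{ij}$ the *time* of the cell $(i,j)$. It is strictly decreasing in $i$ and in $j$.

### Elimination

Process the rows in the order $i=d,\dots,1$. In row $i$, scan the columns in the order $j=d,\dots,1$.

- If column $j$ already has a pivot, subtract a multiple of the pivot's row to clear the current entry.
- Otherwise *inspect* the current entry. If it is nonzero, declare it a pivot and finish this row. If it is zero, the inspection *fails* and the scan continues.

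A processed row vanishes to the right of its pivot. On any lower-right submatrix, the procedure agrees with the same procedure run on that submatrix alone. This has two consequences.

1. The rank of a lower-right submatrix is the number of pivots in it.
2. Whether a cell of time $t$ is inspected depends only on $z_1,\dots,z_{t-1}$. If it is, the inspected value is $\pm z_t$ plus a function of those variables. That value is thus conditionally uniform.

When row $i$ is processed, at least $i$ columns have no pivot. There are exactly $i$ if all lower rows have pivots. Let $E_i$ be the event that row $i$ finds a pivot within its first $i$ inspections. Then
$$\{s_\lambda\ne0\}=E_1\cap\dots\cap E_d.$$
On this event, $s_\lambda$ is the product of the pivot values, times a sign determined by their positions.

For $1\le r\le i$, consider the first $r$ inspections in row $i$. Put $Y_{i,r}(t)=0$ if one of them has produced a pivot by time $t$. Otherwise put $Y_{i,r}(t)=q^{f-r}$, where $f$ is the number of them that have failed by time $t$. By fact 2, $Y_{i,r}$ is a martingale. Comparing its initial and final values gives
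$$\Pr(\text{the first $r$ inspections in row $i$ fail})=q^{-r}.\tag{11}$$

**Part (a).** By (11), $\Pr(E_i^c)=q^{-i}$. Hence $1-\pi_\lambda\le\sum_{i=1}^dq^{-i}<1/(q-1)$.

**Part (b), nonvanishing.** Put $\varepsilon=q^{-s}/(q-1)$. Say that a *clash* occurs at time $t$ if two cells of time $t$ in rows $1,\dots,s$ are inspected.

By hypothesis, one of two clashing cells lies in a column $j>2s$. That column has no pivot below row $s$. By fact 1, the submatrix $G'=(G_{ij})_{i>s,\,j>2s}$ then has dependent columns.

Fix a nonzero vector $v$, with first nonzero coordinate in column $j_0$. By (10), the entry of $G'v$ in row $i$ is a nonzero multiple of $z_{\ell_{ij_0}}$ plus a function of earlier variables. These times are distinct, so $G'v$ is uniform. Summing over the lines spanned by such vectors gives
$$\Pr(\text{a clash occurs})\le\frac{q^{d-2s}}{q-1}\,q^{-(d-s)}=\varepsilon.$$

Consider $\prod_{i\le s}(1-Y_{i,i}(t))$, frozen just before the first clash. A clash at time $t$ is determined by $z_1,\dots,z_{t-1}$. Without a clash, at most one factor can change at time $t$, and which one is known beforehand. The frozen product is therefore a martingale with values in $[0,1]$.

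It starts at $\eta_s$. Unless a clash occurs, it ends at the indicator of $E_1\cap\dots\cap E_s$. Hence
$$|\Pr(E_1\cap\dots\cap E_s)-\eta_s|\le\varepsilon.$$
Both $\Pr(E_1\cap\dots\cap E_s)-\pi_\lambda$ and $\eta_s-\eta_\infty$ lie between $0$ and $\sum_{i>s}q^{-i}=\varepsilon$. Therefore $|\pi_\lambda-\eta_\infty|\le2\varepsilon\le 2q^{-s}$.

**Part (b), nonzero values.** Let $\Omega_t$ be the event that exactly $d-1$ pivots have time less than $t$, and that the cell in the remaining row and column has time $t$. These events are disjoint, and $\Omega_t$ is determined by $z_1,\dots,z_{t-1}$.

On $\Omega_t$, the remaining cell is inspected. The determinant is its value times a nonzero quantity that is already determined. So $s_\lambda$ is uniform conditional on $\Omega_t$.

If $s_\lambda\ne0$ and no $\Omega_t$ holds, then two pivots share the largest pivot time. Call this event a *tie*. In a tie, either a clash occurs, or a pivot of largest time lies in a row $i>s$. In the second case, the pivot of column $1$ lies in a row $i'\ge i$, since otherwise its time would be larger. The first $i'-1$ inspections in row $i'$ then fail. By (11),
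$$\Pr(\text{tie})\le\varepsilon+\sum_{i'>s}q^{1-i'}=(q+1)\varepsilon.$$
Outside ties, all nonzero values are equally likely. Thus, for $a\ne0$,
$$\Big|\Pr(s_\lambda=a)-\frac{\eta_\infty}{q-1}\Big|\le(q+1)\varepsilon+2\varepsilon\le5q^{-s}.$$

**Part (c).** Let $P(n)$ be the number of partitions of $n$. The Hardy–Ramanujan formula $P(n)\sim e^{\pi\sqrt{2n/3}}/(4\sqrt3\,n)$ shows that $P(n)$ grows faster than any polynomial, and that $P(n+1)/P(n)\to1$.

A partition without a $2s\times2s$ square is determined by its first $2s$ rows and columns. There are at most $(n+1)^{4s}$ of these.

Cells in the same row have distinct hook lengths. So fix cells $(i,j)$ and $(i',j')$ with $i<i'\le s$ and $j,j'\le2s$. Let $\mathcal B$ be the set of partitions of $n$ that contain the square and have $\ell_{ij}=\ell_{i'j'}$.

Fix $T\ge1$. Given $\lambda\in\mathcal B$ and $0\le u\le T$, insert $ui'$ columns of height $i$ and $(T-u)i$ columns of height $i'$. The result has size $n+Tii'$, and its first $2s$ columns are unchanged. It satisfies $\ell_{ij}-\ell_{i'j'}=ui'$, so it determines $u$ and then $\lambda$. Hence
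$$(T+1)|\mathcal B|\le P(n+Tii').$$
Letting $n\to\infty$ and then $T\to\infty$ gives $|\mathcal B|/P(n)\to0$. There are finitely many pairs of cells, so (c) follows. ∎

## 7. Proof of Theorem 4

Let $W$ be a proper subspace of $V=\mathbb F^k$. A linear map $W\to V$ is *simple* if it sends no nonzero subspace of $W$ into itself. We use the following result of Arora, Ram and Venkateswarlu.

**Lemma 9** ([2, Lemma 2.10]). Let $W\subset W'\subset V$ have dimensions $r$ and $r+1$, where $0\le r<k-1$. Every simple map $W\to V$ has exactly $q^k-q^{r+1}$ simple extensions to $W'$.

**Proposition 10.** Let $H=(H_1\mid\dots\mid H_m)$ be a $k\times k$ matrix made of Hankel blocks
$$H_i=(w^{(i)}_{a+j})_{0\le a<k,\ 0\le j<k_i},\qquad k_i\ge1.$$
Fix a nonzero first row $c$, and choose the remaining $w^{(i)}_t$ independently and uniformly. If $c$ has a nonzero entry outside the last columns of the blocks, then $\Pr(\det H\ne0)=\eta_m$. Otherwise $\Pr(\det H\ne0)=\eta_{m-1}$.

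*Proof.* Let $v_{i,j}$ be the basis of $V$ indexed by the columns. Let $V'$ be the span of the $v_{i,j}$ with $j<k_i-1$. Define $S:V'\to V$ by $Sv_{i,j}=v_{i,j+1}$. This map is simple, since it increases the largest $j$ occurring in a nonzero vector.

Extend each sequence $w^{(i)}$ by one uniform term. This gives rows $R_0=c,R_1,\dots,R_k$, which we view as functionals on $V$. They are subject exactly to the conditions $R_{a+1}|_{V'}=R_aS$. There are $q^{mk}$ such arrays. There are also $q^{mk}$ endomorphisms $T$ of $V$ that extend $S$.

If $R_0,\dots,R_{k-1}$ are independent, there is a unique $T$ with $R_{a+1}=R_aT$ for all $a<k$, and this $T$ extends $S$. Conversely, each extension $T$ gives the array $R_a=cT^a$. So $\Pr(\det H\ne0)$ equals the probability that $c,cT,\dots,cT^{k-1}$ are independent, for a uniform extension $T$. By the Cayley–Hamilton theorem, they are independent exactly when $T|_{\ker c}$ is simple.

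The map $T|_{\ker c}$ is a uniform extension of the simple map $S|_{V'\cap\ker c}$. Put $r_0=\dim(V'\cap\ker c)$. By Lemma 9, the required probability is
$$\prod_{r=r_0}^{k-2}(1-q^{r+1-k})=\eta_{k-1-r_0}.$$
Finally, $r_0=k-m-1$ if $c|_{V'}\ne0$, and $r_0=k-m$ otherwise. ∎

To prove Theorem 4, put $m=n+1$ and reverse the order of the rows of the Jacobi–Trudi matrix. Its entries become
$$z_{p-k+ma+j}\qquad(0\le a<k,\ 1\le j\le k).$$
Sorting the columns by $j$ modulo $m$ gives $m$ nonempty Hankel blocks in disjoint sets of variables. Their last columns are those with $j>k-m$. The first row is $(z_{p-k+1},\dots,z_p)$, and all the remaining variables are free.

If $m\le p<k$, the first row contains $z_0=1$ in column $k-p\le k-m$. Conditioning on the first row and applying Proposition 10 gives $\pi_\lambda=\eta_m$.

If $p\ge k$, the first row is uniform. Conditional on its first $k-m$ entries not all vanishing, the probability is $\eta_m$. Conditional on their vanishing, it is $(1-q^{-m})\eta_{m-1}=\eta_m$. So again $\pi_\lambda=\eta_m$. ∎

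For $1\le p\le n$, the second case of Proposition 10 gives $\pi_\lambda=\eta_n$, which recovers the main theorem of [5]. Averaging Proposition 10 over a uniform first row gives $\eta_m$ for arbitrary block widths. This is the fraction conjectured over $\mathbb F_2$ by Cherly [4].
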